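\documentclass[12pt]{amsart}
\usepackage{fullpage, amssymb, amscd, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\calA}{\mathcal A}
\newcommand{\calC}{\mathcal C}
\newcommand{\calD}{\mathcal D}
\newcommand{\calK}{\mathcal K}
\newcommand{\calM}{\mathcal M}
\newcommand{\calO}{\mathcal O}
\newcommand{\calS}{\mathcal S}
\newcommand{\calU}{\mathcal U}
\newcommand{\calX}{\mathcal X}
\newcommand{\bv}{\mathbf v}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\dlog}{dlog}

\title{Alexeev stable maps from twisted stable maps: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

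\begin{document}

\begin{abstract}
In this paper, we give an elementary proof of the theorem of Ascher and Bejleri that taking coarse spaces maps the stack of twisted stable maps to $\overline{\calM}_{\gamma,\nu}$ to Alexeev's stack of stable maps of surface pairs. The singularities are controlled by the poles of forms $\dlog a\wedge\dlog b$, and ampleness is checked on a product of two curves. No semipositivity theorem, inversion of adjunction, or structure theory of singularities is needed.
\end{abstract}

\maketitle

\section{Introduction}

By a fibered surface we mean a projective surface mapping onto a curve, with $\nu$ sections that make the general fiber a stable pointed curve of genus $\gamma$. Abramovich and Vistoli \cite{av,av2} compactified the moduli of such surfaces using twisted stable maps $\calC\to\overline{\calM}_{\gamma,\nu}$. Such a map classifies a family of curves $\calX\to\calC$ over an orbifold curve. The coarse space $X$ of $\calX$ carries two divisors: the sum $S$ of the sections, and the sum $F$ of the reduced fibers over the marked points.

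The main theorem of Ascher and Bejleri \cite[Theorem 1.1, Theorem 4.2 and Corollary 4.7]{ab} relates this compactification to that of Alexeev \cite{alexeev}. Our purpose is to prove it directly from the definitions.

\begin{theorem}[See Theorem \ref{thm:main} and Corollary \ref{cor:morphism}]\label{thm:intro}
The assignment of $(X,S+F)\to\overline M_{\gamma,\nu}$ to a twisted stable map defines a morphism, locally of finite type,
$$
\varphi:\calK_{g,n}(\overline{\calM}_{\gamma,\nu},d)\longrightarrow \coprod_{\bv}\calA_{\bv}(\overline M_{\gamma,\nu})
$$
to the stack of Alexeev stable maps. The numerical data $\bv$ are determined by $g,n,\gamma,\nu$ and the curve class of the twisted stable map.
\end{theorem}

The twisted curves need not be balanced, the general fiber may be singular, and the base of a family may be non-reduced.

The idea is to treat $\calX$ as a product of two curves over the moduli stack. If $\calU$ denotes the universal curve, there is a cartesian square
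$$
\begin{CD}
\calX @>>> \calU\\
@V{\rho}VV @VVV\\
\calC @>>> \overline{\calM}_{\gamma,\nu},
\end{CD}
$$
and the log canonical bundle of $\calX$ is the exterior product of the log dualizing sheaves of the two factors. Both halves of stability can be read off from this.

Each log dualizing sheaf is locally generated by a logarithmic derivative, so their product is generated by a form $\dlog a\wedge\dlog b$. Such a form has at most a simple pole along any divisor, and this gives semi-log canonicity. Relative ampleness can be tested on fibers. Over a point of the moduli stack the fiber product becomes an ordinary product of curves, where an exterior product of ample bundles is ample.

\subsection{Earlier proofs}
The case without marked fibers is due to Abramovich and Vistoli \cite[Propositions 6.10 and 6.13]{av}. Ascher and Bejleri deduce semi-log canonicity from Lemmas 6.4 and 6.6 and Proposition 6.10 of \cite{av}, together with the $\mathbb Q$-factoriality of quotient singularities. For ampleness they twist by a high power of a polarization of $\overline M_{\gamma,\nu}$. This twist has no effect over a component of the base curve with constant moduli, so a further input is required there.

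The closest earlier argument is that of Abramovich \cite[Proposition 1.8.1 and \S2.2]{abramovich}, who treats towers of curves of any length. For the singularities, he uses the theorem that generically smooth towers of nodal curves have canonical singularities \cite[Corollary 4.5]{power}. He applies it to cyclic covers of every degree, passes to a limit, and descends along a finite quotient. For ampleness, he combines Koll\'ar's semipositivity theorem \cite[Proposition 4.7]{kollar} with the Nakai--Moishezon criterion. In the related setting of a stable family over a stable variety, Patakfalvi \cite[\S2]{fsv} controls the singularities by inversion of adjunction.

Here the results on singularities are replaced by Lemma \ref{lem:dlog}, a computation in a discrete valuation ring. Semipositivity and Nakai--Moishezon are replaced by the restriction to a fiber in Proposition \ref{prop:ample}. The remaining step, Proposition \ref{prop:descent}, compares $\calX$ with $X$. It also shows that every reflexive power of the log canonical sheaf commutes with base change, a condition not checked in \cite{ab}.

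\subsection{Sources of the ideas}
The ingredients are classical, and the contribution is to see that they suffice. The birational invariance of logarithmic forms is basic to Iitaka's theory \cite[Chapter 11]{iitaka}, and is the usual reason that toric pairs are log canonical. Lemma \ref{lem:dlog} combines it with the standard computation of discrepancies under a finite cover \cite[Proposition 5.20]{km}. Isotrivial families are trivialized by finite covers in \cite[\S2.1]{abramovich}, for a different purpose, and the cover we use appears for classifying stacks in \cite[\S2.2]{acv}. Obtaining reflexive powers by pushing forward line bundles from a stack is the point of view of Abramovich--Hassett \cite{ah}, developed for pairs by Bejleri--Inchiostro \cite{bi}.

\subsection{Conventions}
The ground field has characteristic zero, and base schemes are noetherian. We assume $2\gamma-2+\nu>0$, write $\calM=\overline{\calM}_{\gamma,\nu}$ and $M=\overline M_{\gamma,\nu}$, and fix a polarization $H$ on $M$. We put $\dlog a=da/a$.

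\section{Stable maps of surface pairs}

We first recall the objects of $\calA_{\bv}(M)$, beginning over an algebraically closed field.

\begin{definition}\label{def:slc}
Let $X$ be a reduced $S_2$ surface which, outside a finite set, is smooth or has double normal crossings. Let $D$ be a reduced divisor at whose generic points $X$ is smooth. On the normalization $\bar X$, let $\bar D$ be the strict transform of $D$ plus the preimage of the double curve. Then $(X,D)$ is \textbf{semi-log canonical} (slc) if
\begin{enumerate}
\item the reflexive power $\omega_X(D)^{[N]}$ is invertible for some $N>0$, and
\item for every birational morphism $\alpha:Z\to\bar X$ with $Z$ smooth, the coefficients in $K_Z+\sum a_EE=\alpha^*(K_{\bar X}+\bar D)$ satisfy $a_E\le 1$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rmk:poles}
A local generator $\theta$ of $\omega_X(D)^{[N]}$ pulls back to a generator of $\omega_{\bar X}(\bar D)^{[N]}$, as one checks outside a finite set. So if $\theta$ generates near the center of $E$, then $Na_E$ is the order of the pole of the rational pluricanonical form $\theta$ along $E$. Condition (2) says that this order is at most $N$.
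\end{remark}

We will bound poles with the following lemma. Note that $t$ need not be a uniformizer.

\begin{lemma}\label{lem:dlog}
Let $E$ be a prime divisor on a normal surface, with local ring $R$. Let $s\in R$ be nonconstant on $E$, and let $0\ne t\in R$ vanish on $E$. Then for all nonzero rational functions $a$ and $b$,
$$
\dlog a\wedge\dlog b\ \in\ R\cdot ds\wedge\dlog t .
$$
\end{lemma}

\begin{proof}
Let $\tau$ be a uniformizer, so that $ds,d\tau$ is a basis of $\Omega_R$. Writing $a=\epsilon\tau^i$ with $\epsilon$ a unit, we get
$$
\dlog a=\dlog\epsilon+i\dlog\tau\ \in\ R\,ds+(i+\tau R)\dlog\tau .
$$
Applied to $a$ and $b$, this gives $\dlog a\wedge\dlog b\in R\cdot ds\wedge\dlog\tau$. Applied to $t$, for which $i>0$, it shows that $ds\wedge\dlog t$ is a unit multiple of $ds\wedge\dlog\tau$.
\end{proof}

\begin{definition}
Let $(X,D)$ be a connected projective slc surface pair. A morphism $\mu:X\to M$ is an \textbf{Alexeev stable map} if $K_X+D$ is $\mu$-ample. Its numerical data are
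$$
\bv=\big((K_X+D)^2,\ (K_X+D)\cdot\mu^*H,\ (\mu^*H)^2\big).
$$
\end{definition}

Now let $X\to T$ be a flat family of Cohen--Macaulay surfaces. Call an open set $j:X^\circ\to X$ \emph{big} if it omits only finitely many points of each fiber. The omitted points have depth at least two, so
\begin{equation}\label{eq:hartogs}
L=j_*j^*L\quad\text{for every line bundle $L$ on $X$}
\end{equation}
\cite[IV, 6.3.1 and 5.10.5]{ega}. If $X\to T$ is Gorenstein and $D$ is Cartier on a big open set, we put $\omega_{X/T}(D)^{[m]}=j_*\big(\omega_{X^\circ/T}(D)^{\otimes m}\big)$. By \eqref{eq:hartogs}, the choice of $X^\circ$ does not matter.

\begin{definition}\label{def:family}
An object of $\calA_{\bv}(M)$ over $T$ consists of a flat projective family $X\to T$, a divisor $D=\sum D_i$ with $D$ and each $D_i$ flat over $T$, and a morphism $X\to M$, such that
\begin{enumerate}
\item the geometric fibers are Alexeev stable maps with numerical data $\bv$, and
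\item every $\omega_{X/T}(D)^{[m]}$ is flat over $T$ and commutes with base change.
\end{enumerate}
\end{definition}

Alexeev \cite[\S3]{alexeev} considers both this functor and the one which imposes (2) for a single sufficiently divisible $m$. A morphism to the first gives a morphism to the second. As in \cite{ab}, no smoothability condition is imposed.

\section{Twisted curves and twisted stable maps}

Let $Y\to U$ be a family of nodal curves with divisor of markings $S$. Recall that $\omega_{Y/U}(S)$ is generated, \'etale locally, by
\begin{equation}\label{eq:generators}
\begin{array}{ll}
\dlog(1+x) & \text{at an unmarked smooth point $x=0$,}\\[2pt]
\dlog x & \text{at a marking $x=0$,}\\[2pt]
\dlog x_1=\dlog (x_2^{-1})\quad & \text{at a node $x_1x_2=c$, where $c\in\calO_U$.}
\end{array}
\end{equation}
In the last line, the $i$-th expression is valid where $x_i$ is invertible.

\begin{definition}[{\cite{av2}, \cite[\S2.1]{acv}}]
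A \textbf{twisted $n$-pointed curve} over $T$ is a proper Deligne--Mumford stack $\calC\to T$ which is \'etale locally a nodal curve, together with disjoint closed substacks $\Sigma_1,\dots,\Sigma_n$ of its smooth locus which are \'etale gerbes over $T$. The coarse space map $\pi:\calC\to C$ must be an isomorphism away from the nodes and markings of $C$. We write $\Sigma=\sum\Sigma_j$, and $\Sigma^C$ for its image in $C$.

A \textbf{twisted stable map} is a representable morphism $h:\calC\to\calM$ whose coarse map $l:(C,\Sigma^C)\to M$ is Kontsevich stable. That is, on each geometric fiber, $C$ is connected and $\omega_C(\Sigma^C)$ is $l$-ample.
\end{definition}

The twisted stable maps with $C$ of genus $g$ and $\deg l^*H=d$ form a proper Deligne--Mumford stack $\calK_{g,n}(\calM,d)$ \cite[Theorem 1.4.1]{av2}.

Let $C_{\rm gen}$ be the complement of the nodes and markings. At a marking or a node, \'etale locally on $C$ and on $T=\Spec A$, the curve $\calC$ has a chart $[U/\Gamma]$ with
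$$
U=\Spec A[u]\qquad\text{or}\qquad U=\Spec A[u_1,u_2]/(u_1u_2-c),
$$
respectively. Here $\Gamma$ is a finite cyclic group acting on each coordinate by a faithful character, and the marking is $u=0$ \cite[\S\S2.1.1--2.1.2]{acv}.

\begin{lemma}\label{lem:curve}
For any subgroup $\Gamma'\subset\Gamma$, the quotient $(V,\Sigma^V)=(U,\Sigma)/\Gamma'$ is a family of pointed nodal curves, and pullback of differentials identifies the pullback of $\omega_{V/T}(\Sigma^V)$ with $\omega_{U/T}(\Sigma)$. In particular, $\pi^*\omega_{C/T}(\Sigma^C)=\omega_{\calC/T}(\Sigma)$.
\end{lemma}

\begin{proof}
Let $e=|\Gamma'|$. The powers of the individual coordinates form an $A$-basis of $\calO_U$. So the ring of invariants is $A[z]$ with $z=u^e$, or $A[z_1,z_2]/(z_1z_2-c^e)$ with $z_i=u_i^e$. Since $\dlog z=e\dlog u$ and $\dlog z_i=e\dlog u_i$, the generator \eqref{eq:generators} on $V$ pulls back to $e$ times the generator on $U$.
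\end{proof}

\section{Surface pairs from twisted stable maps}

Let $h:\calC\to\calM$ be a twisted stable map over $T$. Let $\rho:\calX\to\calC$ be the stable curve it classifies, with sections $\calS=\sum\calS_i$. Then $\calX\to T$ is flat and Gorenstein, and $\calD=\calS+\rho^*\Sigma$ is a relative Cartier divisor. Both have reduced geometric fibers. The exterior product formula of the introduction is
\begin{equation}\label{eq:product}
L:=\omega_{\calX/T}(\calD)=\rho^*\omega_{\calC/T}(\Sigma)\otimes\omega_{\calX/\calC}(\calS).
\end{equation}

Let $\psi:\calX\to X$ be the coarse space, and let $\mu$ be the composite $X\to C\to M$. Over a chart $[U/\Gamma]$ we have $\calX=[Y/\Gamma]$ and $X=Y/\Gamma$, where $Y\to U$ is a stable pointed curve. Thus $X=\Proj_C\bigoplus_{m\ge0}\pi_*\rho_*\,\omega_{\calX/\calC}(\calS)^{\otimes m}$ is projective over $T$.

Locally $\psi_*$ is the functor of $\Gamma$-invariants, and averaging makes the invariants a direct summand. So $\psi_*$ is exact, preserves flatness over $T$, and commutes with base change on $T$. Hence the coarse spaces $S_i$, $F_j$ and $D$ of $\calS_i$, $\rho^*\Sigma_j$ and $\calD$ are closed subschemes of $X$. They and $X$ are flat over $T$, commute with base change, and have reduced geometric fibers. On a geometric fiber, $X$ is therefore a connected reduced surface, $F_j$ is the reduced fiber over the $j$-th marking, and $D=S+F$.

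\begin{theorem}\label{thm:main}
Every geometric fiber of $\mu:(X,D)\to M$ over $T$ is an Alexeev stable map. The sheaves $\omega_{X/T}(D)^{[m]}$ are flat over $T$ and commute with base change.
\end{theorem}

We prove this in three propositions. The first descends $L$ to $X$, and the other two treat singularities and ampleness. Let $N$ be a common multiple of the orders of the automorphism groups of the geometric points of $\calM$. Since $h$ is representable, each $|\Gamma|$ divides $N$.

\begin{prop}\label{prop:descent}
\leavevmode
\begin{enumerate}
\item The sheaf $\omega_{X/T}(D)^{[m]}$ is defined and equals $\psi_*L^{\otimes m}$ for every $m$.
\item For $m=N$ it is invertible, with pullback $L^{\otimes N}$.
\item Each geometric fiber of $X$ is $S_2$, is smooth at the generic points of $D$, and is smooth or has double normal crossings outside a finite set.
\end{enumerate}
\end{prop}

\begin{proof}
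Over $C_{\rm gen}$ the map $\psi$ is an isomorphism. A geometric fiber of $X$ is there smooth along the sections, and at a singular point it has the form $x_1x_2=c$ with $c$ a function on a smooth curve. This is a double normal crossing if $c=0$, and an isolated singularity otherwise.

Now take a chart at a marking or node, and let $G$ be a geometric fiber of $Y\to U$ over the origin. Discard from $G$ its nodes, its marked points, and the isolated fixed points of the elements of $\Gamma$. This is a finite set. At any other point $y$, the stabilizer $\Gamma_y$ acts trivially on $G$ near $y$. By averaging, a local parameter of $G$ at $y$ lifts to a $\Gamma_y$-invariant function $x$ on an \'etale neighborhood of $y$ in $Y$. The map $(\rho,x):Y\to U\times\mathbb A^1$ is $\Gamma_y$-equivariant and \'etale at $y$. Taking invariants in the strict henselizations identifies $Y\to X$, \'etale locally at $y$, with
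\begin{equation}\label{eq:model}
U\times\mathbb A^1\longrightarrow V\times\mathbb A^1,\qquad V=U/\Gamma_y,\qquad D=\Sigma^V\times\mathbb A^1 .
\end{equation}
By Lemma \ref{lem:curve}, in this model $X\to T$ is Gorenstein, $D$ is Cartier, and the identity over $C_{\rm gen}$ extends to an isomorphism $\psi^*\omega_{X/T}(D)\cong L$.

These extensions are unique. Indeed $\calX$ is flat with reduced fibers, so the fiberwise dense preimage of $C_{\rm gen}$ is schematically dense. They therefore glue over a big open set $j:X^\circ\to X$. Applying \eqref{eq:hartogs} on the charts of $\calX$, and then the projection formula, gives
$$
\psi_*L^{\otimes m}=j_*j^*\psi_*L^{\otimes m}=j_*\big(\omega_{X^\circ/T}(D)^{\otimes m}\big).
$$
On a geometric fiber, the case $m=0$ reads $\calO_X=j_*\calO_{X^\circ}$, so that fiber is $S_2$. Together with the local descriptions above, this proves (1) and (3).

For (2), let $\eta$ generate $L$ near a $\Gamma$-orbit in $Y$. Then $\big(\prod_{\sigma\in\Gamma}\sigma^*\eta\big)^{N/|\Gamma|}$ is an invariant generator of $L^{\otimes N}$, and so it freely generates $\psi_*L^{\otimes N}$.
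\end{proof}

In the next two propositions, $T=\Spec k$ with $k$ algebraically closed.

\begin{prop}\label{prop:slc}
The pair $(X,D)$ is slc.
\end{prop}

\begin{proof}
By Proposition \ref{prop:descent}, only the bound on poles in Remark \ref{rmk:poles} remains. It is \'etale local, so we may assume $X=Y/\Gamma$, with $\Gamma$ trivial over $C_{\rm gen}$. Let $Z$ be a smooth irreducible surface mapping birationally to a component of $X$, and let $E\subset Z$ be a prime divisor with local ring $R$. Choose a uniformizer $t\in R$, and $s\in R$ nonconstant on $E$. Let $\theta$ generate $\omega_X(D)^{[N]}$ near the center of $E$, and write
$$
\theta=\lambda\,(ds\wedge\dlog t)^{\otimes N},\qquad\lambda\in k(Z).
$$
We must show that $\lambda\in R$.

Let $Z'$ be the normalization of $Z$ in the function field of a component of $Y$ lying over the given component of $X$. It maps to $Y$, because $Y\to X$ is finite. Choose a prime divisor $E'\subset Z'$ dominating $E$. After pulling back to an \'etale neighborhood of the center of $E'$ in $Y$, we may assume that both factors in \eqref{eq:product} have generators as in \eqref{eq:generators}. Their product generates $L$, and on each component of $Y$ it is a form $\dlog a\wedge\dlog b$ with $a,b$ nonzero rational functions.

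Let $R'$ be the local ring of $E'$. Since $\theta$ pulls back to a generator of $L^{\otimes N}$, we have
$$
\theta\in R'\cdot(\dlog a\wedge\dlog b)^{\otimes N}\subset R'\cdot(ds\wedge\dlog t)^{\otimes N},
$$
where the inclusion is Lemma \ref{lem:dlog} for $E'$. Hence $\lambda\in R'\cap k(Z)=R$.
\end{proof}

\begin{prop}\label{prop:ample}
The line bundle $\omega_X(D)^{[N]}$ is $\mu$-ample.
\end{prop}

\begin{proof}
We use two basic facts. A line bundle is ample relative to a proper morphism if it is ample on each closed fiber. On a proper scheme, it is ample if and only if its pullback under a given finite surjection is ample \cite[III, 4.7.1 and 2.6.2]{ega}.

Let $p\in M(k)$ correspond to the stable pointed curve $(G,Q)$. Its classifying map $\Spec k\to\calM$ is finite, since $\calM$ has finite diagonal. Put
$$
B=\calC\times_{\calM}\Spec k,\qquad\text{so that}\qquad \calX\times_{\calM}\Spec k=B\times G .
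$$
As $h$ is representable, $B$ is an algebraic space. It is proper and quasi-finite over $C$, so it is a scheme, and the natural maps
$$
q:B\to l^{-1}(p)\qquad\text{and}\qquad B\times G\to\mu^{-1}(p)
$$
are finite and surjective. By Proposition \ref{prop:descent}(2), formula \eqref{eq:product} and Lemma \ref{lem:curve}, the pullback of $\omega_X(D)^{[N]}$ to $B\times G$ is the $N$-th power of
$$
q^*\omega_C(\Sigma^C)\boxtimes\omega_G(Q).
$$
The first factor is ample because $l$ is a stable map, and the second because $(G,Q)$ is a stable curve. So their exterior product is ample.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion is Propositions \ref{prop:slc} and \ref{prop:ample}. The second follows from Proposition \ref{prop:descent}(1), since $\psi_*L^{\otimes m}$ is flat over $T$ and commutes with base change.
\end{proof}

It remains to compute $\bv$. Let $\kappa\in\operatorname{Pic}(M)_{\mathbb Q}$ be the first kappa class: the pushforward from $\calU$ of the square of the class of the relative log dualizing sheaf.

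\begin{cor}\label{cor:morphism}
The construction above defines a morphism $\varphi:\calK_{g,n}(\calM,d)\to\coprod_{\bv}\calA_{\bv}(M)$, locally of finite type. A twisted stable map of class $\beta=l_*[C]$ is sent to $\calA_{\bv}(M)$ with
$$
\bv=\big(\kappa\cdot\beta+2(2g-2+n)(2\gamma-2+\nu),\ \ (2\gamma-2+\nu)\,d,\ \ 0\big).
$$
\end{cor}

\begin{proof}
On a geometric fiber $\psi$ is generically an isomorphism, so we may compute on $\calX$ using \eqref{eq:product}. The class $W=c_1(\omega_{\calX/\calC}(\calS))$ satisfies $W^2=\kappa\cdot\beta$. Its product with the pullback of a class of degree $r$ on $C$ is $(2\gamma-2+\nu)r$, and two such pullbacks have product zero. This gives the formula, which is locally constant in families.

By Theorem \ref{thm:main}, each family of twisted stable maps thus yields a family as in Definition \ref{def:family}. Coarse spaces are functorial, identify $2$-isomorphic morphisms, and commute with base change, so we obtain a morphism of stacks. It is locally of finite type because its source is of finite type over the ground field.
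\end{proof}

\begin{remark}
In \cite{ab} the degree is suppressed and the target is written as a single $\calA_{\bv}(M)$. Corollary \ref{cor:morphism} gives exactly this when the degree is fixed as a numerical class $\beta$, or is measured by a multiple of $\kappa$, which is ample \cite{cornalba}.

For other polarizations the integer $d$ need not determine $\bv$. For example, the ten boundary lines of $\overline M_{0,5}$ have $\kappa$-degree one. If two of them have $H$-degrees $d_1\ne d_2$, then their covers by $\mathbb P^1$ of degrees $d_2$ and $d_1$ have the same $d$ but different $\bv$. In that case $\calK_{g,n}(\calM,d)$ splits into finitely many open and closed substacks, each mapping to one $\calA_{\bv}(M)$.
\end{remark}

\end{document}
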